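\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\mc}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\F}{\mathbb{F}_2}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}

\title{Measuring the Gap Between Stable Marriage and Stable Roommates:\\ Tight Bounds for Optimal Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stable matching of least cost can be found in polynomial time in the Stable Marriage Problem, but the task is NP-hard in the Stable Roommates Problem. Cheng and Rosenbaum measured how far a roommates instance is from a marriage instance by its \emph{minimum crossing distance} $k$, and gave an algorithm whose running time is $2^{O(k)}$ times a polynomial.

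We determine the dependence on $k$. We reduce it to $2^{k/2}$, and we prove that the problem has the same complexity, up to polynomial factors, as satisfiability of Boolean circuits with $k/2$ inputs. In particular, a subexponential algorithm exists if and only if $\mathrm{FPT}=\mathrm{W[P]}$. We then extend tractability to a smaller parameter, the \emph{crossing rank} $d\le k$, which can be $2$ while $k$ is quadratic in the number of rotations. Here the dependence is $2^{O(d^2)}$, and it can be improved to $2^{o(d^2)}$ if and only if $\mathrm{FPT}=\mathrm{W[P]}$.
\end{abstract}

\section{Introduction}

Gale and Shapley~\cite{GS} posed two matching problems in which agents have strict preferences. In the Stable Marriage Problem (SM), agents on two sides rank the opposite side. In the Stable Roommates Problem (SR), each of $2n$ agents ranks all the others. A perfect matching is \emph{stable} if no two agents prefer each other to their partners. Irving's algorithm~\cite{Irving} decides in polynomial time whether an SR instance has a stable matching, and we consider only instances that do.

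When there are many stable matchings, one would like the best. Suppose agent $a$ incurs an integer cost $C(a,b)$ when matched to $b$, and that costs increase along each preference list. An \emph{optimal} stable matching minimizes the total cost. It is \emph{egalitarian} if the costs are the ranks. The \emph{profile} of a matching lists how many agents receive their first choice, their second choice, and so on. A stable matching is \emph{rank-maximal} if its profile is lexicographically largest, and \emph{generous} if its reversed profile is lexicographically smallest. Both notions are special cases of optimality, with costs of $O(n\log n)$ bits. Optimal stable matchings can be found in polynomial time in SM~\cite{ILG}, whereas the egalitarian case is already NP-hard in SR~\cite{Feder}.

Cheng and Rosenbaum~\cite{CR} recently interpolated between these results. The stable matchings of an SR instance are encoded by a \emph{mirror poset} of rotations. Choosing one stable matching as a root orders all of them into a \emph{median semilattice}, and also divides the poset into two halves. The \emph{minimum crossing distance} $k$ is the least number, over all roots, of edges of the Hasse diagram that join the halves. The main theorem of~\cite{CR} finds an optimal stable matching in time $O^*(2^{O(k)})$, where $O^*$ hides factors polynomial in the input length. The algorithm spends $O^*(15^k)$ time choosing the root, and then solves one SM-like problem for each of at most $3^{k/2}$ candidates for a maximal element of the semilattice. The faster \textsc{Almost 2-SAT} algorithm of~\cite{LNRRS} speeds up the first step, but leaves the factor $3^{k/2}$.

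\paragraph{Our Contributions}
We first lower the running time of both steps.

\begin{theorem}\label{thm:alg}
Given an SR instance with minimum crossing distance $k$, an optimal stable matching and a root with $k$ crossing edges can be found in time $O^*(2^{k/2})$.
\end{theorem}

We also show that the semilattice has at most $2^{k/2}$ maximal elements and that this is sharp (Theorem~\ref{thm:max}), which answers a question in~\cite{CR}.

Can the running time be lowered further? The usual tool for such questions is the Exponential Time Hypothesis, but recent preprints claim to refute it (see~\cite{Kundu} for an account). We instead prove an unconditional equivalence. \textsc{Circuit-SAT} asks whether a Boolean circuit with $p$ inputs, of arbitrary size, accepts some assignment. \textsc{Formula-SAT} is its restriction to formulas. Exhaustive search solves both in time $O^*(2^p)$.

\begin{theorem}\label{thm:equiv}
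For every nondecreasing function $T\ge1$, the following are equivalent:
\begin{enumerate}
\item[(a)] \textsc{Circuit-SAT} can be solved in time $O^*(T(p))$;
\item[(b)] an optimal stable matching in SR can be found in time $O^*(T(k/2))$;
\item[(c)] a rank-maximal stable matching in SR can be found in time $O^*(T(k/2))$;
\item[(d)] a generous stable matching in SR can be found in time $O^*(T(k/2))$.
\end{enumerate}
Moreover, if an egalitarian stable matching can be found in time $O^*(T(k/2))$, then \textsc{Formula-SAT} can be solved in time $O^*(T(p))$.
\end{theorem}

So the base $\sqrt2$ in Theorem~\ref{thm:alg} can be reduced exactly when exhaustive search for general circuits can be beaten by an exponential factor.

The parameter itself can be improved. In~\cite{CR}, crossing edges serve as a proxy for the least number $r$ of maximal elements over all roots, and the proxy can be poor: $k$ is unbounded even when $r\le3$. We define the \emph{crossing rank} $d$ by replacing the number of crossing edges with the rank of a matrix over $\F$ (Definition~\ref{def:rank}).

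\begin{theorem}\label{thm:rank}
Given an SR instance with crossing rank $d$, an optimal stable matching can be found in time $O^*(2^{O(d^2)})$. Every instance satisfies $d\le\min\{k,2^r\}$. In particular, the problem is fixed-parameter tractable with respect to $r$, even if no root is supplied.
\end{theorem}

Both exponents have the right order of growth. As usual in this context, $o(\cdot)$ is meant in the effective sense~\cite{FG}.

\begin{corollary}\label{cor:WP}
The following are equivalent: $\mathrm{FPT}=\mathrm{W[P]}$; an optimal stable matching can be found in time $O^*(2^{o(k)})$; an optimal stable matching can be found in time $O^*(2^{o(d^2)})$. Either running time for egalitarian stable matchings implies $\mathrm{FPT}=\mathrm{W[SAT]}$.
\end{corollary}

\paragraph{Our approach}
Stable matchings are the largest independent sets of a \emph{conflict graph} on the rotations, and a root with $k$ crossing edges shows that this graph becomes bipartite when $k/2$ edges are deleted. Theorem~\ref{thm:alg} then follows from known techniques. For Theorem~\ref{thm:rank}, we show how to split a graph into two induced subgraphs of nearly minimum total rank, using submodular minimization. For the lower bounds, we build instances in which crossing edges are spent only on choosing the input of a circuit. The objective function forces the gates to be evaluated correctly.

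Section~\ref{sec:prelim} introduces conflict graphs. Section~\ref{sec:edges} treats crossing edges, and Section~\ref{sec:rank} treats crossing rank. Section~\ref{sec:hard} gives the reduction from circuits and ends with the proofs of Theorem~\ref{thm:equiv} and Corollary~\ref{cor:WP}.

\paragraph{Further Related Work}
The representation of stable matchings by independent sets is due to Gusfield and Irving~\cite[Section 4.3.4]{GI}. Chen et al.~\cite{CHSY} parameterized the egalitarian problem by the cost of the solution.

Iterative compression was introduced by Reed, Smith and Vetta~\cite{RSV}. The first half of the proof of Theorem~\ref{thm:beta} is a version of the edge bipartization algorithm of Guo et al.~\cite{Guo}. Enumerating subspaces to handle a low-rank adjacency matrix comes from algorithms for rank-width~\cite{BTV}. Bergougnoux, Korhonen and Nederlof~\cite{BKN} showed how to encode quadratically many bits in a cut of small rank, and our lower bound for $d$ borrows this idea.

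Lampis~\cite{Lampis} proved equivalences in the style of Theorem~\ref{thm:equiv}, including some between independent set problems on other graph classes and restricted forms of satisfiability. Simulating a circuit with geometrically decreasing weights goes back to the P-completeness of maximum flow~\cite{GSS}.

\section{SR, Mirror Posets and Conflict Graphs}\label{sec:prelim}

A \emph{mirror poset} $\mc P=(P,\le)$ is a finite poset partitioned into \emph{dual pairs} $\{\rho,\ol\rho\}$ of incomparable elements, such that $\sigma\le\rho$ exactly when $\ol\rho\le\ol\sigma$. A subset is \emph{complete} if it has exactly one member of each dual pair, and \emph{closed} if it contains the predecessors of its members.

Irving's algorithm shortens the preference lists until each contains only the agent's partner. Its second phase does so by eliminating \emph{rotations} $\pi=(x_0,y_0),\dots,(x_{t-1},y_{t-1})$. Just before $\pi$ is eliminated, the list of $x_i$ begins with $y_i,y_{i+1}$. Afterwards it begins with $y_{i+1}$, and the list of $y_i$ ends with $x_{i-1}$ \cite[Lemma 4.2.7]{GI}. The rotation is \emph{non-singular} if $\ol\pi=(y_1,x_0),\dots,(y_0,x_{t-1})$ is also a rotation. We use three known results.

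\begin{fact}[\cite{Gusfield,GI}]\label{f:rot}
The non-singular rotations of an SR instance $I$ form a mirror poset $\mc R'(I)$, computable in polynomial time. Each stable matching $\mu$ determines the set $S_\mu$ of non-singular rotations eliminated to reach it. The map $\mu\mapsto S_\mu$ is a bijection onto the complete closed subsets of $\mc R'(I)$, and $\mu$ can be computed from $S_\mu$ in polynomial time.
\end{fact}

\begin{fact}[{\cite[Section 3]{CR}}]\label{f:cost}
One can compute in polynomial time integers $C(\rho)=-C(\ol\rho)$ such that the costs of any two stable matchings satisfy $C(\mu')=C(\mu)-\sum_{\rho\in S_{\mu'}\setminus S_\mu}C(\rho)$. Hence $\mu$ is optimal exactly when it maximizes $\sum_{\rho\in S_\mu}C(\rho)$.
\end{fact}

\begin{fact}[\cite{CL}]\label{f:ext}
In a mirror poset, every closed subset containing no dual pair extends to a complete closed subset. Any two complete closed subsets are joined by a sequence of complete closed subsets in which consecutive ones differ in a single dual pair.
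\end{fact}

An \emph{orientation} of $\mc P$ is a partition $(P^-,P^+)$ in which $P^-$ is complete and closed. Its \emph{crossing edges} are the Hasse edges between the two parts. Its \emph{median semilattice} consists of the complete closed subsets $S$, ordered by inclusion of $S^+=S\cap P^+$ \cite[Section 4]{CR}. Rooting $I$ at $\eta$ means taking $P^-=S_\eta$ in $\mc R'(I)$. The \emph{interval} $[\eta,\mu]$ below $\mu$ is then a distributive lattice, consisting of the stable matchings $\lambda$ with $S_\lambda\subseteq S_\eta\cup S_\mu$.

\begin{definition}
The \emph{conflict graph} $\Gamma$ of $\mc P$ has vertex set $P$, an edge $\{\rho,\ol\rho\}$ for each dual pair, and an edge $\{\ol\sigma,\rho\}$ for each Hasse edge $(\sigma,\rho)$. The \emph{full conflict graph} $\Gamma^*$ has an edge $\{\ol\sigma,\rho\}$ whenever $\sigma\le\rho$.
\end{definition}

A \emph{bipartition} of a graph is any partition $(L,R)$ of its vertices, with empty parts allowed. An edge is \emph{inner} if its ends lie in the same part. We write MWIS for the maximum-weight independent set problem, which is solvable in polynomial time on bipartite graphs by a minimum cut computation.

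\begin{lemma}\label{lem:conf}
Let $\mc P$ be a mirror poset.
\begin{enumerate}
\item[(i)] In both $\Gamma$ and $\Gamma^*$, the independent sets of size $|P|/2$ are the complete closed subsets. For any $c:P\to\mathbb Z$, maximizing $\sum_{\rho\in S}c(\rho)$ over these subsets reduces to MWIS on either graph.
\item[(ii)] Every independent set of $\Gamma^*$ lies in a complete closed subset. In particular, every element lies in some but not all complete closed subsets, and $\sigma\le\rho$ if and only if every complete closed subset containing $\rho$ contains $\sigma$.
\item[(iii)] An orientation with $2q$ crossing edges is a bipartition of $\Gamma$ with $q$ inner edges, all inside $P^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The dual pairs form a perfect matching, so an independent set of size $|P|/2$ is complete. A complete set fails to be closed exactly when it contains $\rho$ and $\ol\sigma$ for some $\sigma<\rho$, and it suffices to test Hasse edges. For the reduction, give $\rho$ the weight $c(\rho)+1+2\sum_\sigma|c(\sigma)|$. Every independent set of size $|P|/2$ then outweighs every smaller one.

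(ii) Let $J$ be independent in $\Gamma^*$. Suppose that $\tau\le\rho$ and $\ol\tau\le\rho'$ for some $\rho,\rho'\in J$. Then $\ol{\rho'}\le\tau\le\rho$. If $\rho=\rho'$ this makes a dual pair comparable, and otherwise it makes $\rho$ and $\rho'$ adjacent. So the downward closure of $J$ contains no dual pair, and Fact~\ref{f:ext} applies. For the remaining assertions take $J=\{\rho\}$, $J=\{\ol\rho\}$ and, when $\sigma\not\le\rho$, $J=\{\rho,\ol\sigma\}$.

(iii) Dual pairs are not inner. Every other edge $\{\ol\sigma,\rho\}$ comes from exactly two Hasse edges, $(\sigma,\rho)$ and $(\ol\rho,\ol\sigma)$, and it is inner exactly when these are crossing. Finally, $P^-$ is independent by (i).
\end{proof}

By Facts~\ref{f:rot} and~\ref{f:cost}, finding an optimal stable matching therefore reduces to MWIS on either conflict graph of $\mc R'(I)$.

The following family, used in~\cite{CR} to prove that computing $k$ is NP-hard, will supply our examples. For a graph $Q$, let $\mc P_Q$ have elements $v,\ol v$ for $v\in V(Q)$, with $\ol u<v$ whenever $u$ and $v$ are adjacent. Both of its conflict graphs consist of $Q$ with a pendant vertex attached to each vertex. Every mirror poset arises from an SR instance (\cite{CL}; see also Lemma~\ref{lem:real}).

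\section{Crossing Edges and Maximal Elements}\label{sec:edges}

An independent set omits an end of every inner edge. Recording one omitted end takes one bit per inner edge, and both results of this section rest on this observation.

\begin{theorem}\label{thm:max}
If an orientation has $2q$ crossing edges, then its median semilattice has at most $2^q$ maximal elements. For every $q$ there is a mirror poset with minimum crossing distance $2q$ in which every orientation gives at least $2^q$ maximal elements.
\end{theorem}

\begin{proof}
Choose an end of each of the $q$ inner edges of $\Gamma$, and let $\mc S$ be the family of complete closed subsets that avoid all the chosen ends. The $2^q$ families obtained in this way cover the semilattice.

Given $S_1,S_2\in\mc S$, consider the complete set
\[
U=S_1^+\cup S_2^+\cup(S_1\cap S_2\cap P^-).
\]
An edge within $U$ that has an end in $P^-$ would lie within $S_1$ or $S_2$. An edge within $U^+$ would be inner, and so would contain a chosen end. Thus $U$ is independent, and it is an upper bound for $S_1,S_2$ in $\mc S$. It follows that $\mc S$ contains at most one maximal element of the semilattice.

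For sharpness, the complete closed subsets of $\mc P_{K_3}$ form a star with three leaves. Rooting at the center gives six crossing edges and three maximal elements. Rooting at a leaf gives two crossing edges and two maximal elements. In a disjoint union of $q$ copies, the numbers of crossing edges add and the numbers of maximal elements multiply.
\end{proof}

We describe our algorithms in a form that also serves Theorem~\ref{thm:equiv}. In a \emph{$q$-bit search}, a fixed polynomial-time procedure takes the input and a string in $\{0,1\}^q$, and either discards the string or returns a candidate with an integer value. The task is to find a candidate of best value. Enumeration takes time $O^*(2^q)$.

\begin{lemma}\label{lem:search}
If \textsc{Circuit-SAT} can be solved in time $O^*(T(p))$ for a nondecreasing $T\ge1$, then a $q$-bit search can be performed in time $O^*(T(q))$.
\end{lemma}

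\begin{proof}
For any threshold, we can construct in polynomial time a circuit with $q$ inputs that accepts the strings whose candidates meet the threshold. Find the best value by binary search, and then fix the bits of a best string one at a time.
\end{proof}

Let $\beta(H)$ be the least number of inner edges in a bipartition of a graph $H$.

\begin{theorem}\label{thm:beta}
MWIS on $H$ can be solved in polynomial time plus polynomially many searches of at most $\beta(H)$ bits each.
\end{theorem}

\begin{proof}
We first find a best bipartition, inserting the edges of $H$ one at a time. Since $\beta$ is monotone under subgraphs, after an insertion the previous best bipartition has $q\le\beta(H)+1$ inner edges $u_1v_1,\dots,u_qv_q$.

Every other bipartition arises by moving some vertex set $Y$ to the opposite side. An edge that was not inner becomes inner exactly when it has one end in $Y$. An edge $u_iv_i$ remains inner exactly when $Y$ contains both or neither of its ends. Let a $q$-bit string specify which $u_i$ lie in $Y$, and discard inconsistent strings. The edge $u_iv_i$ now imposes a unit penalty on one of the two placements of $v_i$. Representing this penalty by an edge to a source or a sink, we find the best $Y$ by a minimum cut. So a $q$-bit search restores optimality. If $q=\beta(H)+1$, we need one bit fewer, which we arrange by always trying both values of the first bit separately.

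We now have a bipartition with $\beta(H)$ inner edges. Let a string select one end of each, delete the selected vertices, and solve MWIS on the remaining bipartite graph. Every independent set survives for some string, so this search finds the optimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Lemma~\ref{lem:conf}(iii), $\beta(\Gamma)\le k/2$. Theorem~\ref{thm:beta} thus finds an optimal stable matching in time $O^*(2^{k/2})$.

If $S$ is complete and closed, it is independent in $\Gamma$, so the orientation with $P^-=S$ has $|E(\Gamma)|-\sum_{\rho\in S}\deg_\Gamma(\rho)$ inner edges. To find a best root, apply the same algorithm with $c=\deg_\Gamma$ in Lemma~\ref{lem:conf}(i).
\end{proof}

\section{Crossing Rank}\label{sec:rank}

A large set of inner edges may still have a simple structure. For vertex sets $X,X'$ of a graph $H$, let $\rk(X,X')$ be the rank over $\F$ of the corresponding submatrix of the adjacency matrix, and put $\rk(X)=\rk(X,X)$. Thus $X$ is independent exactly when $\rk(X)=0$.

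\begin{definition}\label{def:rank}
The \emph{rank} of a bipartition $(L,R)$ is $\rk(L)+\rk(R)$, and $d(H)$ is the least rank of a bipartition of $H$. The \emph{crossing rank} of an SR instance is $d=\min\{d(\Gamma),d(\Gamma^*)\}$, for the conflict graphs of its mirror poset.
\end{definition}

For example, consider $\mc P_Q$ with $Q=K_{m,m,m}$. Taking $P^+=V(Q)$ shows that $d\le2$ and $r\le3$. But $Q$ has $m^2$ edge-disjoint triangles, so $k\ge2m^2$.

\subsection{An FPT Algorithm}

Fix a vertex set $L$. For $X\subseteq L$, let $\cl(X)$ be the set of vertices of $L$ whose rows in the adjacency matrix of $H[L]$ are spanned by the rows of $X$. We call these sets the \emph{flats} of $L$. If $\rk(L)=e$, a flat is specified by $e$ vectors in an $e$-dimensional space, and hence by $e^2$ bits.

\begin{lemma}\label{lem:flat}
For every $X\subseteq L$, we have $\rk(\cl(X))=\rk(X)$.
\end{lemma}

\begin{proof}
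Put $F=\cl(X)$. Using the definition of $F$, then symmetry, then the definition again,
\[
\rk(F,F)=\rk(X,F)=\rk(F,X)=\rk(X,X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:compress}
Given a bipartition $(L,R)$ of $H$ of rank $e$, a search of at most $2e^2$ bits finds a bipartition of rank at most $4d(H)$.
\end{lemma}

\begin{proof}
Let the string specify flats $F_1,F_2$ of $L$ and flats $F_3,F_4$ of $R$. Call a bipartition $(L',R')$ \emph{compatible} if
\[
L\cap L'\subseteq F_1,\qquad L\cap R'\subseteq F_2,\qquad R\cap L'\subseteq F_3,\qquad R\cap R'\subseteq F_4.
\]
Describe $(L',R')$ by the set $Y=(L\cap R')\cup(R\cap L')$ of vertices that change sides. Compatibility says that $Y$ contains $(L\setminus F_1)\cup(R\setminus F_4)$ and avoids $(L\setminus F_2)\cup(R\setminus F_3)$. Discard the string if this is impossible.

Let $B$ be the bipartite graph formed by the edges between $L$ and $R$. Let $\theta(Y)$ be the \emph{cut-rank} of $Y$ in $B$, that is, the rank of the submatrix of its adjacency matrix with rows in $Y$ and columns outside $Y$. This submatrix has a block diagonal form, which gives
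\[
\theta(Y)=\rk(L\cap L',R\cap L')+\rk(L\cap R',R\cap R').
\]
Cut-rank is submodular~\cite{OS}, and submodular functions can be minimized in polynomial time~\cite{Schrijver}, also when some elements are forced in or out. The candidate for our string is a compatible bipartition minimizing $\theta$, and its value is its rank.

Splitting the matrices of $H[L']$ and $H[R']$ into four blocks each shows that a compatible bipartition satisfies
\begin{equation}\label{eq:rank}
\rk(L')+\rk(R')\le\sum_{i=1}^4\rk(F_i)+2\theta(Y).
\end{equation}
Now let $(L^*,R^*)$ have rank $d(H)$, and consider the string for which $F_1,\dots,F_4$ are the closures of $L\cap L^*$, $L\cap R^*$, $R\cap L^*$ and $R\cap R^*$. By Lemma~\ref{lem:flat},
\[
\sum_{i=1}^4\rk(F_i)\le2\rk(L^*)+2\rk(R^*)=2d(H).
\]
Furthermore, $(L^*,R^*)$ is compatible, and its value of $\theta$ is at most $\rk(L^*)+\rk(R^*)=d(H)$. By~\eqref{eq:rank}, the candidate for this string has rank at most $4d(H)$.
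\end{proof}

\begin{theorem}\label{thm:d}
MWIS on $H$ can be solved in polynomial time plus polynomially many searches of at most $2(4d(H)+2)^2$ bits each.
\end{theorem}

\begin{proof}
Insert the vertices one at a time, placing each in either part and then applying Lemma~\ref{lem:compress}. An insertion raises the rank by at most $2$, and $d$ is monotone under induced subgraphs. So the rank never exceeds $4d(H)+2$, and we finish with a bipartition $(L,R)$ of rank at most $4d(H)$.

Let a last string specify a flat $F$ of $L$ and a flat $F'$ of $R$. If both are independent, solve MWIS on the bipartite graph $H[F\cup F']$; otherwise discard the string. For any independent set $J$, the flats $\cl(J\cap L)$ and $\cl(J\cap R)$ are independent by Lemma~\ref{lem:flat}, and their union contains $J$. Hence the search finds the optimum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Run the algorithm of Theorem~\ref{thm:d} on $\Gamma$ and $\Gamma^*$ in parallel, and stop when either run finishes. This takes time $O^*(2^{O(d^2)})$. A graph with $q$ edges has rank at most $2q$, so $d(\Gamma)\le k$ by Lemma~\ref{lem:conf}(iii).

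Next take an orientation with $r$ maximal elements $S_1,\dots,S_r$. By Lemma~\ref{lem:conf}(ii), a subset of $P^+$ is independent in $\Gamma^*$ exactly when it lies in some $S_i^+$. The row of $\rho$ in the matrix of $\Gamma^*[P^+]$ therefore depends only on $\{i:\rho\in S_i\}$. There are at most $2^r$ distinct rows, and $P^-$ is independent, so $d(\Gamma^*)\le2^r$.
\end{proof}

\subsection{Unions of Distributive Lattices}

Theorem~\ref{thm:rank} is doubly exponential in $r$. The next result is quasi-polynomial in $r$ instead. It also covers the number $\kappa\le r$ of intervals, with possibly different roots, needed to cover all stable matchings. The recursion follows an idea of Ehrenfeucht and Haussler~\cite{EH} for learning decision trees.

\begin{proposition}\label{prop:xp}
An optimal stable matching can be found in time $O^*(n^{O(\min\{\kappa,\,\log r\})})$.
\end{proposition}

\begin{proof}
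Define a procedure $A(H,j)$ that either solves MWIS on $H$ or fails. If $j=1$, put $Z=\emptyset$. Otherwise run $A(H-N[v],j-1)$ for every vertex $v$, where $N[v]$ is the closed neighborhood, and let $Z$ be the set of $v$ for which it succeeds. If $H-Z$ is not bipartite, fail. Otherwise we can find both the best independent set that meets $Z$ and the best that avoids $Z$, and we return the better one. The running time is $O^*(|V(H)|^j)$.

We claim that $A(H,j)$ succeeds in each of two cases. Both are immediate for $j=1$, and we use induction for $j>1$.

\emph{Case 1: every independent set lies in one of $j$ sets $B_1,\dots,B_j$ that induce bipartite graphs.} If $v\notin B_1$, then $B_2,\dots,B_j$ cover the independent sets of $H-N[v]$, so $v\in Z$. Thus $H-Z$ is a subgraph of $H[B_1]$.

\emph{Case 2: there is a bipartition $(L,R)$ such that $L$ is independent and $H[R]$ has fewer than $2^j$ maximal independent sets.} If $v\in R$ lies in at most half of these sets, then $H-N[v]$ satisfies the condition for $j-1$, so $v\in Z$. Any two vertices of $R\setminus Z$ therefore share a maximal independent set, and $R\setminus Z$ is independent.

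By Lemma~\ref{lem:conf}(ii), $\Gamma^*$ is in Case 1 for $j=\kappa$, with one set $S_\eta\cup S_\mu$ for each interval $[\eta,\mu]$. By the preceding proof, it is in Case 2 for $j=\lfloor\log_2r\rfloor+1$. Since $\Gamma^*$ has polynomially many vertices, it suffices to try $j=1,2,\dots$ in turn.
\end{proof}

\section{From Circuits to Stable Roommates}\label{sec:hard}

The reduction has two stages. We encode a circuit in a mirror poset, and we turn the poset into preference lists. We begin with the second stage.

\subsection{Mirror Posets with Prescribed Profiles}

Cheng and Lin~\cite{CL} showed that every mirror poset comes from an SR instance. We also need to control the profiles, so we give a direct construction, in the spirit of Feder's reduction from vertex cover~\cite{Feder}. Let $\mathbf e_i$ denote the $i$th unit vector.

\begin{lemma}\label{lem:real}
Given a mirror poset $\mc P$ and integers $\ell(\rho)\ge2$ for $\rho\in P$, one can construct, in time polynomial in $|P|$ and $\max\ell$, an SR instance $I$ with $\mc R'(I)\cong\mc P$. The stable matching corresponding to a complete closed subset $S$ has profile $\mathbf p+\sum_{\rho\in S}\mathbf e_{\ell(\rho)}$, where $\mathbf p$ does not depend on $S$.
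\end{lemma}

\begin{proof}
Create agents $a_\rho,b_\rho$ for each $\rho\in P$. For each dual pair, name one member $\rho$ and arrange the four agents in a directed cycle
\[
a_\rho\to a_{\ol\rho}\to b_\rho\to b_{\ol\rho}\to a_\rho.
\]
The first choice of an agent is its successor on the cycle, and we call its predecessor its \emph{fallback}. Add $\max\{|P|,\max\ell\}$ pairs of dummy agents, the two members of each pair ranking each other first. For every $\rho\in P$, the lists begin as follows.
\begin{itemize}
\item Agent $a_\rho$ lists its first choice, then the agents $a_\sigma$ for all neighbors $\sigma\ne\ol\rho$ of $\rho$ in $\Gamma$, then dummies, and then its fallback at rank $|P|+1$.
\item Agent $b_\rho$ lists its first choice, then dummies, and then its fallback at rank $\ell(\rho)$.
\end{itemize}
Complete all lists arbitrarily.

In one of the two perfect matchings of a cycle, $a_\rho,b_\rho$ receive their fallbacks and $a_{\ol\rho},b_{\ol\rho}$ their first choices. In the other the roles are exchanged. For a complete set $S$, let $\mu_S$ pair up the dummies and give $a_\rho,b_\rho$ their fallbacks exactly when $\rho\in S$. Its profile has the required form.

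\emph{Claim 1. The stable matchings are the matchings $\mu_S$ with $S$ complete and closed.}

In a stable matching the dummies are matched in their pairs. No other agent does worse than its fallback, because it is its fallback's first choice. Hence every $b_\rho$ is matched along its cycle. Suppose that some $a_\rho$ is not, and choose such a $\rho$ minimal in $\mc P$. Its partner is $a_{\ol\sigma}$ for some $\sigma<\rho$. Then $b_\sigma$ must be matched to $b_{\ol\sigma}$, so both cycle neighbors of $a_\sigma$ are taken by others. This contradicts minimality. Every stable matching is thus some $\mu_S$.

The members of a pair blocking $\mu_S$ are not dummies, and each ranks the other strictly above its fallback. The only such pairs are $\{a_\rho,a_\sigma\}$, where $\rho$ and $\sigma\ne\ol\rho$ are adjacent in $\Gamma$. This pair blocks exactly when $\rho,\sigma\in S$. The claim follows from Lemma~\ref{lem:conf}(i).

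\emph{Claim 2. There is an isomorphism $\phi:\mc R'(I)\to\mc P$ such that $\pi\in S_{\mu_S}$ if and only if $\phi(\pi)\in S$.}

Let $\pi=(x_0,y_0),\dots$ be a non-singular rotation. After $\pi$ is eliminated, the list of $x_0$ contains only agents it ranks below $y_0$. After $\ol\pi$ is eliminated, that list ends with $y_0$. So $\pi\in S_\mu$ exactly when $x_0$ prefers $y_0$ to its partner in $\mu$.

By Lemma~\ref{lem:conf}(ii), this condition holds for some but not all stable matchings. Therefore $x_0\in\{a_\rho,b_\rho\}$ for some $\rho$, and by Claim~1 the condition holds exactly when $x_0$ receives its fallback. Set $\phi(\pi)=\rho$. Then $\pi\in S_{\mu_S}$ if and only if $\phi(\pi)\in S$.

Lemma~\ref{lem:conf}(ii) describes the order of each poset in terms of its complete closed subsets. It follows that $\phi$ is an order embedding that preserves duals. Finally, for each $\rho\in P$, Fact~\ref{f:ext} and Lemma~\ref{lem:conf}(ii) give two complete closed subsets that differ only in $\{\rho,\ol\rho\}$. Their matchings are distinct, so some rotation $\pi$ distinguishes them, and $\phi(\pi)\in\{\rho,\ol\rho\}$. Hence $\phi$ is onto.
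\end{proof}

\subsection{Evaluating a Circuit}

One construction will serve for both parameters. It takes a graph $Q$ whose maximum independent sets represent the permitted inputs of a circuit. We write $\rk(Q)$ for the rank of its adjacency matrix over $\F$.

\begin{theorem}\label{thm:red}
Suppose we are given a graph $Q$, its independence number $h$, and a circuit $K$ with one input for each vertex of $Q$. In polynomial time one can construct an SR instance with $k\le2|E(Q)|$ and $d\le\rk(Q)$ that has the following property. From any rank-maximal or any generous stable matching, one can decide in polynomial time whether $K$ accepts the characteristic vector of some maximum independent set of $Q$.

If $K$ is a formula, one can also construct such an instance for egalitarian stable matchings.
\end{theorem}

\begin{proof}
Let $g_1,\dots,g_s$ be the gates in topological order, with output $g_s$. A \emph{node} is an input or a gate. We may assume that each gate computes some function of one or two distinct nodes. By placing an identity gate on every wire that leaves an input, we may also assume that only unary gates read inputs.

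\emph{The poset.} The set $P^+$ contains two \emph{values} $u^0,u^1$ for each node $u$. It also contains a \emph{row} $t_{g,z}$ for each gate $g$ and each assignment $z$ to the nodes that $g$ reads. For the output gate we keep only the rows with $g_s(z)=1$. Let $P^-$ consist of the duals of these elements. The order is generated by the following relations and their mirror images:
\begin{align}
u^{z(u)}&<t_{g,z}\quad\text{and}\quad g^{g(z)}<t_{g,z}&&\text{for each row $t_{g,z}$ and each $u$ read by $g$},\label{eq:g1}\\
u^0&<v^1&&\text{for each ordered pair of adjacent $u,v\in V(Q)$},\label{eq:g2}\\
\ol{u^1}&<v^1&&\text{for each ordered pair of adjacent $u,v\in V(Q)$}.\label{eq:g3}
\end{align}

\emph{Claim 1. This is a mirror poset, $(P^-,P^+)$ is an orientation, and $\Gamma[P^+]$ is a copy of $Q$ together with isolated vertices.}

Relations \eqref{eq:g1} and \eqref{eq:g2} are acyclic, and no relation leads from $P^+$ to $P^-$. So we have a poset in which $P^-$ is closed. Because only unary gates read inputs, each element of $P^+$ is greater than or equal to at most one element $u^1$ with $u\in V(Q)$.

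A chain of generating relations from $\ol\sigma\in P^-$ to $\rho\in P^+$ uses \eqref{eq:g3} exactly once, say as $\ol{u^1}<v^1$, and then $u^1\le\sigma$ and $v^1\le\rho$. It follows that $\sigma\ne\rho$, so duals are incomparable. It also follows that each relation \eqref{eq:g3} is a Hasse edge. There are no other crossing edges, which proves the claim.

By Claim 1, any instance that Lemma~\ref{lem:real} produces from this poset has $k\le2|E(Q)|$ and $d\le\rk(Q)$. A complete set $S$ is closed exactly when $S^+$ is closed under \eqref{eq:g1} and \eqref{eq:g2} and the set $U=\{u\in V(Q):u^1\in S\}$ is independent in $Q$.

\emph{Blocks.} Let block $0$ consist of the inputs, and block $j\ge1$ of the gate $g_j$. Write $i\to j$ if $g_j$ reads a node in block $i$. Put $\nu=|V(Q)|$. For a complete closed subset $S$, define
\[
\alpha_0=|U|,\qquad \gamma_0=|\{u\in V(Q):u^0\in S\}|.
\]
For $j\ge1$, let $\alpha_j$ be the number of rows of $g_j$ in $S$, and $\gamma_j$ the number of values of $g_j$ in $S$. Call block $0$ \emph{correct} if $(\alpha_0,\gamma_0)=(h,\nu-h)$, and block $j\ge1$ \emph{correct} if $(\alpha_j,\gamma_j)=(1,1)$.

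\emph{Claim 2.} (i) \emph{We have $\alpha_0\le h$, and $\alpha_0=h$ implies $\gamma_0\ge\nu-h$.} (ii) \emph{If every block $i\to j$ is correct, then $\alpha_j\le1$, and $\alpha_j=1$ implies $\gamma_j\ge1$.} (iii) \emph{Some $S$ has all blocks correct if and only if $K$ accepts a maximum independent set of $Q$.}

If $|U|=h$, then every vertex $u\notin U$ has a neighbor in $U$, so $u^0\in S$ by \eqref{eq:g2}. This proves (i), and shows that every node in a correct block has exactly one value in $S$. If all the nodes read by $g_j$ have exactly one value, then \eqref{eq:g1} permits at most one row of $g_j$, and that row forces a value of $g_j$. This proves (ii).

If all blocks are correct, induction shows that the values in $S$ are those of the computation of $K$ on $U$. The output gate has a row in $S$, so $K$ accepts. Conversely, the values and rows of an accepting computation on a maximum independent set form the part $S^+$ of a complete closed subset whose blocks are all correct. This proves (iii).

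It remains to choose the ranks $\ell$ so that a best matching has all blocks correct whenever this is possible.

\emph{Rank-maximal and generous matchings.} Consider the vector
\[
\Lambda(S)=(\alpha_0,-\gamma_0,\alpha_1,-\gamma_1,\dots,\alpha_s,-\gamma_s)
\]
of length $D=2s+2$, and let $\Lambda^*$ be its value when all blocks are correct. If some block of $S$ is incorrect, applying Claim 2 to the first such block shows that $\Lambda(S)$ is lexicographically smaller than $\Lambda^*$. So it suffices to maximize $\Lambda$ lexicographically.

Each $\rho\in P^+$ is counted in exactly one coordinate $i$ of $\Lambda$. Let $\pi=\rho$ if $i$ is odd and $\pi=\ol\rho$ if $i$ is even, and set
\[
\ell(\pi)=1+i,\qquad \ell(\ol\pi)=2D+2-i.
\]
Apply Lemma~\ref{lem:real}. Up to additive constants, entry $1+i$ of the profile is $\Lambda_i(S)$, and entry $2D+2-i$ is $-\Lambda_i(S)$. These $2D$ positions are distinct, and all other entries are constant. Hence the rank-maximal stable matchings and the generous stable matchings are both exactly those that maximize $\Lambda$ lexicographically.

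\emph{Egalitarian matchings.} Put $\psi_0=(\nu+1)\alpha_0-\gamma_0$, and $\psi_j=2\alpha_j-\gamma_j$ for $j\ge1$. Let $\psi_j^*$ be the value of $\psi_j$ when block $j$ is correct. Let $\varepsilon_j$ be $0$ if block $j$ is correct and $1$ otherwise. Then
\begin{equation}\label{eq:psi}
\psi_j\le\psi_j^*-\varepsilon_j+8\sum_{i:\,i\to j}\varepsilon_i.
\end{equation}
For $j=0$ this follows from Claim 2(i). For $j\ge1$ it follows from Claim 2(ii) if the sum is zero, and from $\psi_j\le2\alpha_j\le8$ otherwise.

Define weights in reverse order by $W_i=1+8\sum_{j:\,i\to j}W_j$. Multiplying \eqref{eq:psi} by $W_j$ and summing gives
\[
\Psi(S):=\sum_jW_j\psi_j\le\sum_jW_j\psi_j^*-\sum_j\varepsilon_j.
\]
So if some $S$ has all blocks correct, then every maximizer of $\Psi$ does.

Write $\Psi(S)=\sum_{\rho\in S^+}c(\rho)$, and put $M=2+\max|c|$. For $\rho\in P^+$ set $\ell(\rho)=M-c(\rho)$ and $\ell(\ol\rho)=M$. By Lemma~\ref{lem:real}, the egalitarian cost is a constant minus $\Psi(S)$.

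A formula can be rewritten in polynomial time to have logarithmic depth~\cite{Spira}, and we do this before anything else. Each gate then feeds at most one other gate, so $W_j=8^{O(\log|K|)}$ for $j\ge1$, and $W_0\le1+8s\max_{j\ge1}W_j$. All ranks are thus polynomially bounded.
\end{proof}

\subsection{The Equivalences}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $\beta(\Gamma)\le k/2$, Theorem~\ref{thm:beta} and Lemma~\ref{lem:search} show that (a) implies (b). Statement (b) includes (c) and (d) as special cases.

Given a circuit with $p$ inputs, let $Q$ consist of $p$ disjoint edges, and let the circuit read one end of each. The maximum independent sets of $Q$ supply all $2^p$ assignments. Theorem~\ref{thm:red} gives an instance of polynomial size with $k/2\le p$. Therefore each of (c) and (d) implies (a). The same reduction, applied to a formula, proves the last assertion.
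\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:WP}]
It is known that $\mathrm{FPT}=\mathrm{W[P]}$ if and only if \textsc{Circuit-SAT} can be solved in time $O^*(2^{o(p)})$, and that this running time for \textsc{Formula-SAT} implies $\mathrm{FPT}=\mathrm{W[SAT]}$~\cite{ADF,FG}. The assertions about $k$ now follow from Theorem~\ref{thm:equiv}. By Theorem~\ref{thm:d} and Lemma~\ref{lem:search}, $\mathrm{FPT}=\mathrm{W[P]}$ also gives the running time $O^*(2^{o(d^2)})$.

For the converse, take a circuit $K$ with $p$ inputs and put $m=\lceil\sqrt{2p}\,\rceil$. Let $Q$ have vertex set $\F^m\times\F^m$, with $(x,y)$ adjacent to $(x',y')$ when
\[
x\cdot y'+x'\cdot y=1.
\]
This is a nondegenerate alternating bilinear form in dimension $2m$, so $Q$ has no loops and $\rk(Q)\le2m$. An independent set spans a subspace contained in its own orthogonal complement, and so has at most $2^m$ elements. For every symmetric $m\times m$ matrix $M$, the set $U_M=\{(x,Mx):x\in\F^m\}$ is independent and has this size. Hence $h=2^m$.

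For $U\subseteq V(Q)$ and $i\le j$, let $z_{ij}$ be the disjunction of the bits $[(\mathbf e_j,y)\in U]$ over all $y$ with $y_i=1$. Feed $p$ of these $m(m+1)/2\ge p$ values into $K$. When $U=U_M$ we have $z_{ij}=M_{ij}$, so every assignment occurs. The new circuit therefore accepts a maximum independent set of $Q$ exactly when $K$ is satisfiable. It has size $2^{O(m)}|K|$, and can be taken to be a formula if $K$ is.

Theorem~\ref{thm:red} gives an instance of size $2^{O(\sqrt p)}|K|^{O(1)}$ with $d\le2m=O(\sqrt p)$. An algorithm with running time $O^*(2^{o(d^2)})$ would decide the satisfiability of $K$ in time $O^*(2^{o(p)})$.
\end{proof}

\section{Conclusion}

With respect to minimum crossing distance, finding an optimal, rank-maximal or generous stable matching is exactly as hard as \textsc{Circuit-SAT} with $k/2$ inputs. The problem remains fixed-parameter tractable with respect to the smaller crossing rank. Two questions are left open.

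\medskip\noindent\emph{The egalitarian case.} Our upper bounds for egalitarian stable matchings use circuits, but our lower bounds use only formulas, because the weights $W_i$ grow exponentially with depth. For which class of circuits is there an exact equivalence?

\medskip\noindent\emph{Few distributive lattices.} Proposition~\ref{prop:xp} gives polynomial time whenever the stable matchings form a union of a fixed number $\kappa$ of intervals. We do not know whether the problem is fixed-parameter tractable with respect to $\kappa$, or whether it can be solved in time polynomial in $r$ and the input length when no root is supplied.

\begin{thebibliography}{99}\small
\bibitem{ADF} K. Abrahamson, R. Downey and M. Fellows. Fixed-parameter tractability and completeness IV: On completeness for W[P] and PSPACE analogues. \emph{Ann. Pure Appl. Logic} 73, 1995.
\bibitem{BKN} B. Bergougnoux, T. Korhonen and J. Nederlof. Tight lower bounds for problems parameterized by rank-width. \emph{STACS}, 2023. arXiv:2210.02117.
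\bibitem{BTV} B.-M. Bui-Xuan, J. A. Telle and M. Vatshelle. $H$-join decomposable graphs and algorithms with runtime single exponential in rankwidth. \emph{Discrete Appl. Math.} 158, 2010.
\bibitem{CHSY} J. Chen, D. Hermelin, M. Sorge and H. Yedidsion. How hard is it to satisfy (almost) all roommates? \emph{ICALP}, 2018. arXiv:1707.04316.
\bibitem{CL} C. T. Cheng and A. Lin. Stable roommates matchings, mirror posets, median graphs, and the local/global median phenomenon in stable matchings. \emph{SIAM J. Discrete Math.} 25, 2011.
\bibitem{CR} C. T. Cheng and W. Rosenbaum. Bridging the gap between stable marriage and stable roommates: A parameterized algorithm for optimal stable matchings. arXiv:2603.26943, 2026.
\bibitem{EH} A. Ehrenfeucht and D. Haussler. Learning decision trees from random examples. \emph{Inform. and Comput.} 82, 1989.
\bibitem{Feder} T. Feder. A new fixed point approach for stable networks and stable marriages. \emph{J. Comput. System Sci.} 45, 1992.
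\bibitem{FG} J. Flum and M. Grohe. \emph{Parameterized Complexity Theory}. Springer, 2006.
\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{Amer. Math. Monthly} 69, 1962.
\bibitem{GSS} L. M. Goldschlager, R. A. Shaw and J. Staples. The maximum flow problem is log space complete for P. \emph{Theoret. Comput. Sci.} 21, 1982.
\bibitem{Guo} J. Guo, J. Gramm, F. H\"uffner, R. Niedermeier and S. Wernicke. Compression-based fixed-parameter algorithms for feedback vertex set and edge bipartization. \emph{J. Comput. System Sci.} 72, 2006.
\bibitem{Gusfield} D. Gusfield. The structure of the stable roommate problem: Efficient representation and enumeration of all stable assignments. \emph{SIAM J. Comput.} 17, 1988.
\bibitem{GI} D. Gusfield and R. W. Irving. \emph{The Stable Marriage Problem: Structure and Algorithms}. MIT Press, 1989.
\bibitem{Irving} R. W. Irving. An efficient algorithm for the ``stable roommates'' problem. \emph{J. Algorithms} 6, 1985.
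\bibitem{ILG} R. W. Irving, P. Leather and D. Gusfield. An efficient algorithm for the ``optimal'' stable marriage. \emph{J. ACM} 34, 1987.
\bibitem{Kundu} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
\bibitem{Lampis} M. Lampis. Circuits and backdoors: Five shades of the SETH. arXiv:2407.09683, 2024.
\bibitem{LNRRS} D. Lokshtanov, N. S. Narayanaswamy, V. Raman, M. S. Ramanujan and S. Saurabh. Faster parameterized algorithms using linear programming. \emph{ACM Trans. Algorithms} 11, 2014.
\bibitem{OS} S. Oum and P. Seymour. Approximating clique-width and branch-width. \emph{J. Combin. Theory Ser. B} 96, 2006.
\bibitem{RSV} B. Reed, K. Smith and A. Vetta. Finding odd cycle transversals. \emph{Oper. Res. Lett.} 32, 2004.
\bibitem{Schrijver} A. Schrijver. A combinatorial algorithm minimizing submodular functions in strongly polynomial time. \emph{J. Combin. Theory Ser. B} 80, 2000.
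\bibitem{Spira} P. M. Spira. On time-hardware complexity tradeoffs for Boolean functions. \emph{Proc. 4th Hawaii International Conference on System Sciences}, 1971.
\end{thebibliography}

\end{document}
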